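\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ep{\epsilon}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dist{\mathcal{C}^{-\infty}}
\newcommand\WF{\mathrm{WF}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Sol{\operatorname{Sol}}
\newcommand\ind{\operatorname{ind}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{Exact positivity for all propagator differences}
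\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a formally self-adjoint pseudodifferential operator with non-trapping dynamics has exactly one family of distinguished inverses which satisfies a radiation condition at the sinks and for which all of the Duistermaat--H\"ormander positivity statements hold exactly. Vasy proved such positivity for the extreme difference. Families of this kind also exist under arbitrary trapping, for almost every value of the spectral parameter. For Vasy's Fredholm inverses we compute the number of negative directions of every difference, and show that generically only the extreme difference is positive.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we study differences of distinguished inverses, or propagators, of a formally self-adjoint operator with real principal symbol. When the characteristic set has $k$ components, Duistermaat and H\"ormander constructed $2^k$ distinguished parametrices. They showed that, after adjustment by smoothing operators, $\imath$ times the difference of each of these from the Feynman parametrix is positive \cite[Theorem~6.6.2]{DH}. Vasy \cite{V} replaced the parametrices by actual inverses, assuming non-trapping and invertibility, and proved exact positivity for one difference, that of the anti-Feynman and Feynman inverses. Here we treat all the differences. We remove the invertibility assumption and, for almost every spectral parameter, the non-trapping assumption as well.

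We begin by recalling the setting. Let $X$ be a closed connected manifold of dimension $n\geq2$ with a smooth positive density. Let $P=P^*\in\Psi^m(X)$ act on a Hermitian vector bundle, omitted from the notation, and have a real, scalar, homogeneous principal symbol $p$. We regard the characteristic set $\Sigma$ and all wave front sets as subsets of $S^*X$. Sinks $\Lambda_+$ and sources $\Lambda_-$ are understood as in \cite{V} and \cite[Section~2.2]{VK}. In particular they are compact invariant subsets of $\Sigma$ which uniformly attract a neighborhood in $\Sigma$ under the forward, resp.\ backward, Hamilton flow, and for a positive function $\rho$, homogeneous of degree $-1$,
\begin{equation}\label{eq:beta}
\beta=H_p\log(1/\rho)\quad\text{satisfies}\quad\pm\beta>0\ \text{at}\ \Lambda_\pm.
\end{equation}
The flow within $\Lambda_\pm$ may be non-trivial. We let $\Gamma\subset\Sigma$ be the closed set of points whose bicharacteristics do {\em not} run from $\Lambda_-$ to $\Lambda_+$. It contains $\Lambda=\Lambda_+\cup\Lambda_-$.

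The operator is {\em non-trapping} if $\Gamma=\Lambda$ and each connected component $\Sigma_j$ of $\Sigma$, $j\in J=\{1,\ldots,k\}$, has non-empty intersections $\Lambda_{j,\pm}$ with $\Lambda_\pm$. For $I\subset J$ we write $\Sigma_I$ and $\Lambda_{I,\pm}$ for the unions over $j\in I$, and we put
\begin{gather*}
\Lambda_I=\Lambda_{I,-}\cup\Lambda_{I,+},\qquad \Lambda^I=\Lambda_{I,-}\cup\Lambda_{I^c,+},\\
\Sol(Y)=\{u\in\dist(X):\ Pu=0,\ \WF(u)\subset Y\}.
\end{gather*}
Let $s$ be a variable order which increases along the flow in $\Sigma_I$, decreases in $\Sigma_{I^c}$, is less than $(m-1)/2$ at $\Lambda^I$, and is greater than $(m-1)/2$ at $\Lambda^{I^c}$. For non-trapping $P$, the propagation and radial point estimates show that
$$
P_I=P:\ \cX_I=\{u\in H^s:\ Pu\in H^{s-m+1}\}\to\cY_I=H^{s-m+1}
$$
is Fredholm; see \cite[Section~2]{VK}, \cite[Appendix]{BVW} and \cite{V}. They also show that, when $Pu$ is smooth, $u\in\cX_I$ if and only if $\WF(u)\subset\Lambda^I$. The kernel of $P_I$ is $\Sol(\Lambda^I)$, and its range is the annihilator of $\Sol(\Lambda^{I^c})$.

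Vasy's theorem \cite[Theorem~1]{V} is that $\imath(P_J^{-1}-P_\emptyset^{-1})\geq0$ if these inverses exist. For other $I$ he obtained positivity for parametrices which depend on a partition of unity \cite[Corollary~4]{V}, and remarked that it should not be expected for the $P_I^{-1}$ themselves.

More is known in particular geometries, where solutions have asymptotic expansions. Vasy and Wrochna \cite{VW} used asymptotic data to split the extreme difference into two positive bisolutions, on asymptotically Minkowski and extended de Sitter spaces. Molodyk and Vasy \cite{MV} did so for the Helmholtz operator on manifolds with two conic ends, and observed that the resulting `mock propagators' in general differ from the Fredholm inverses. Derezi\'nski and Ga\ss{} \cite{DG} related the identity $P_I^{-1}+P_{I^c}^{-1}=P_\emptyset^{-1}+P_J^{-1}$ to reflectionless potentials, for Klein--Gordon equations which reduce to one dimension. On globally hyperbolic spacetimes there are exact, non-canonical, Feynman propagators with the positivity property; see Islam and Strohmaier \cite{IS}. A Fredholm theory allowing normally hyperbolic trapping was given by Amar \cite{A1}.

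Our first result is the following. Let $\Pi$ be the orthogonal projection onto the finite dimensional space $\cF$ of smooth solutions of $Pu=0$. As in \cite{V}, adjoints and positivity refer to the $L^2$ pairing on $\CI(X)$, and positivity includes symmetry. Throughout, $B_I\in\Psi^0(X)$ denotes an operator with scalar principal symbol which is microlocally $\Id$ near $\Sigma_I$ and $0$ near $\Sigma_{I^c}$.

\begin{thm}\label{thm:main}
Suppose $P=P^*$ is non-trapping. There is exactly one family of linear maps $E_I:\CI(X)\to\dist(X)$, $I\subset J$, such that
\begin{enumerate}
\item[(i)] $PE_I=E_IP=\Id-\Pi$ and $\Pi E_I=0$;
\item[(ii)] $E_I^*=E_{I^c}$;
\item[(iii)] $\imath(E_I-E_{I'})\geq0$ whenever $I'\subset I$;
\item[(iv)] $\WF(E_I\phi)\cap\Lambda_{I,+}=\emptyset$ for $\phi\in\CI(X)$.
\end{enumerate}
These inverses are distinguished, in the following sense:
\begin{enumerate}
\item[(v)] $E_I$ extends to distributions $\phi$ with $\WF(\phi)\cap\Gamma=\emptyset$, and $\WF(E_I\phi)$ lies in the union of $\Gamma$, $\WF(\phi)$, the backward flow-out of $\WF(\phi)\cap\Sigma_I$ and the forward flow-out of $\WF(\phi)\cap\Sigma_{I^c}$.
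\end{enumerate}
The quadratic form in {\rm(iii)} vanishes at $\phi$ if and only if $\WF(E_\emptyset\phi)\cap\Sigma_{I\setminus I'}=\emptyset$. If $\cF=0$, then $P_\emptyset$ and $P_J$ are invertible, and for any choice of $B_I$,
\begin{equation}\label{eq:E}
E_I=(\Id-B_I)R_++R_-\big(B_I+[P,B_I]R_+\big),
\end{equation}
where $R_+=P_\emptyset^{-1}$ and $R_-=P_J^{-1}$.
\end{thm}

\begin{rem}
When $\cF=0$ we have $E_\emptyset=P_\emptyset^{-1}$ and $E_J=P_J^{-1}$, so Vasy's theorem is the case $I=J$, $I'=\emptyset$ of (iii). The intermediate $E_I$ are the analogues of the mock propagators of \cite{MV}, here obtained without asymptotic expansions and characterized uniquely. Condition (iv) is half of the radiation condition defining $P_I^{-1}$. The other half is regularity at $\Lambda_{I^c,-}$; applying the theorem to $-P$ gives a unique family with that property instead.
\end{rem}

The existence statement survives with no global assumption on the flow. The idea of overcoming trapping by discarding a small set of parameters is familiar from the work of Lafontaine, Spence and Wunsch \cite{LSW} on the Helmholtz equation.

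\begin{thm}\label{thm:trapping}
Suppose $P=P^*\in\Psi^m(X)$, $m\geq1$, has a real, scalar, homogeneous principal symbol. Let $\Sigma_1,\ldots,\Sigma_k$ be any partition of $\Sigma$ into closed sets, and let $\Lambda_{j,\pm}\subset\Sigma_j$ be sinks, resp.\ sources, possibly empty. Then for almost every $\lambda\in\RR$ the operator $P-\lambda$ has a family of inverses $E_I$ satisfying {\rm(i)--(v)} with $\Pi=0$.
\end{thm}

\begin{rem}\label{rem:ae}
One cannot replace `almost every' by `every', or even by `generic' in the sense of Baire; see Section~\ref{sec:trapping}. For $m=1$ the family we construct is canonical. For $m>1$ it involves the choice of a subsequence, and we do not know whether it depends on this choice.
\end{rem}

We next determine exactly when the differences of the $P_I^{-1}$ are positive. For $K\subset J$ define the {\em reflection rank}
$$
r_K=\dim\big(\Sol(\Lambda_{K,-}\cup\Lambda_+)/\Sol(\Lambda_K)\big)\in\{0,1,\ldots,\infty\}.
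$$
It counts the waves which enter through the sources in $\Sigma_K$ and leave, in part, through other components. Clearly $r_J=0$.

\begin{thm}\label{thm:morse}
Suppose $P=P^*$ is non-trapping and $P_I$, $P_{I'}$ are invertible. Let $D=\imath(P_I^{-1}-P_{I'}^{-1})$, and let $\nu$ be the supremum of the dimensions of the subspaces of $\CI(X)$ on which $\re\langle D\phi,\phi\rangle$ is negative definite. Then
$$
\nu=r_{I\setminus I'}\ \text{if}\ I'\subset I,\qquad \nu=\infty\ \text{otherwise}.
$$
If $\nu=0$, then $D=\imath(E_I-E_{I'})\geq0$. If $\nu>0$, then no operator differing from $D$ by an element of $\Psi^{-\infty}(X)$ has non-negative real part.
\end{thm}

In particular, the error in \cite[Corollary~4]{V}, which is smoothing away from $\Lambda$, can be made globally smoothing only if it can be removed altogether. Our last result shows that this is exceptional.

\begin{thm}\label{thm:generic}
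Suppose $P=P^*$ is non-trapping.
\begin{enumerate}
\item[(a)] The index of $P_I$ is that of an elliptic operator with symbol $p-\imath z$, where $z$ is real, homogeneous of degree $m$, positive on $\Sigma_{I^c}$ and negative on $\Sigma_I$. It vanishes unless $X$ is the two-torus and the bundle has non-zero degree.
\item[(b)] For a residual set of self-adjoint smoothing operators $V$, every $(P+V)_I$ of index zero is invertible, and $P+V$ has $r_K=\infty$ for all $K\neq\emptyset,J$.
\item[(c)] Suppose $m>1$, and some non-empty open set $U\subset X$ lies in the projection of every $\Sigma_j$ and is disjoint from that of $\Lambda$. Then for a residual set of smooth self-adjoint potentials $V$, $(P+V)_\emptyset$ is invertible, and $P+V$ has $r_K=\infty$ for all $K\neq\emptyset,J$.
\end{enumerate}
\end{thm}

Thus generically every difference $\imath(P_I^{-1}-P_{I'}^{-1})$, $I\neq I'$, other than Vasy's has infinitely many negative directions.

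In the rest of this section we give the positivity argument common to Theorems~\ref{thm:main} and~\ref{thm:trapping}. It does not use non-trapping. First we normalize the order. Let $Q\in\Psi^{(1-m)/2}(X)$ be elliptic, invertible and self-adjoint, with positive scalar homogeneous principal symbol. Inverses $\tilde E$ of $QPQ$ correspond to inverses $Q\tilde EQ$ of $P$. This correspondence preserves adjoints, positivity, wave front sets and the dynamics in $\Sigma$. It also preserves \eqref{eq:E}, with $B_I$ conjugated by $Q$, because $B_I+[P,B_I]R_+=PB_IR_+$. So we may take $m=1$, and we do so unless stated otherwise.

Fix a real $\psi\in\CI_c((1,4))$, positive on $[3/2,3]$, with $\int\psi^2\,dt/t=1$, and let $\chi(t)=\int_t^\infty\psi(t')^2\,dt'/t'$. Let $\cJ_h$, $h>0$ small, be a self-adjoint quantization of $\chi(h/\rho)$, with $\Op(1)=\Id$. These operators are smoothing, are bounded in $\Psi^0(X)$, and tend to $\Id$ strongly on every Sobolev space. Also $[P,\cJ_h]$ is bounded in $\Psi^0(X)$ and tends to $0$ strongly. Hence $\CI(X)$ is dense in $\{u\in H^s:\ Pu\in H^s\}$ in the graph norm. In particular $P$ is essentially self-adjoint on $L^2$, and we put $R_\ep=(P-\imath\ep)^{-1}$, $0<\ep\leq1$.

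We use the following standard estimate. Let $A,A'\in\Psi^0(X)$. Suppose that the backward bicharacteristics from $\WF'(A)\cap\Sigma$ all tend to $\Lambda_-$, and that $A'$ is elliptic on them, on $\WF'(A)$ and on $\Lambda_-$. Then for $r>0$ and all $M$,
\begin{equation}\label{eq:prop}
\|AR_\ep\phi\|_{H^r}\leq C\big(\|A'\phi\|_{H^r}+\|R_\ep\phi\|_{H^{-M}}\big),\qquad\phi\in\CI(X),
\end{equation}
with $C$ independent of $\ep$. This combines the elliptic, propagation and above-threshold radial estimates; see \cite[Section~2]{VK} and \cite[Appendix~E]{DZbook}. The term $-\imath\ep$ has the favorable sign in these estimates. It also makes the threshold at $\Lambda_-$ negative, so the a priori regularity $R_\ep\phi\in L^2$ suffices. The same estimate holds for $R_\ep^*$, with the flow reversed and $\Lambda_+$ in place of $\Lambda_-$.

\begin{prop}\label{prop:core}
Let $P$, $\Sigma_j$, $\Lambda_{j,\pm}$ be as in Theorem~\ref{thm:trapping}, with $m=1$. Suppose that for some $N$, $R_\ep$ is bounded in $\cL(H^N,H^{-N})$ along a sequence $\ep\to0$. Let $R_+$ be a weak limit point of this sequence, and let $R_-=R_+^*$. Then \eqref{eq:E} is independent of $B_I$, and satisfies {\rm(i)--(v)} with $\Pi=0$. Moreover $E_I=R_+-\imath\sum_{j\in I}T_j$ with $T_j\geq0$.
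\end{prop}

\begin{proof}
After passing to a subsequence and increasing $N$, we have $R_\ep\to R_+$ and $R_\ep^*\to R_-$ in norm. Thus $PR_\pm=R_\pm P=\Id$ on $\CI(X)$. For $\phi\in\CI(X)$ and $A$ as in \eqref{eq:prop}, $AR_\ep\phi$ is bounded in $\CI(X)$, so it converges there. Hence \eqref{eq:prop} holds for $R_+$ if $M\geq N$, and its reversed version holds for $R_-$.

Write $B=B_I$. As $\WF'([P,B])\cap\Sigma=\emptyset$, we have $[P,B]R_\ep\phi\to[P,B]R_+\phi$ in $\CI(X)$, so \eqref{eq:E} makes sense. The identity
$$
[P,B]=(P+\imath\ep)B-B(P-\imath\ep)-2\imath\ep B
$$
gives
$$
(\Id-B)R_\ep+R_\ep^*\big(B+[P,B]R_\ep\big)=R_\ep-2\imath\ep R_\ep^*BR_\ep.
$$
Therefore $T_I=\imath(E_I-R_+)$ satisfies
\begin{equation}\label{eq:T}
\langle T_I\phi,\phi'\rangle=\lim_{\ep\to0}2\ep\langle B_IR_\ep\phi,R_\ep\phi'\rangle,\qquad\phi,\phi'\in\CI(X).
\end{equation}
If $A$ is the difference of two choices of $B_I$, then $AR_\ep\phi$ is bounded in $\CI(X)$, so $A$ contributes nothing to the limit. Thus $T_I$ is independent of $B_I$. Write $T_j=T_{\{j\}}$ and $B_j=B_{\{j\}}$. The choice $B_I=\sum_{j\in I}B_j^*B_j$ shows that $T_I=\sum_{j\in I}T_j$ and $T_j\geq0$, which is (iii).

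The choice $B_J=\Id$ gives $R_-=R_+-\imath T_J$. Hence $E_I^*=R_-+\imath T_I=E_{I^c}$, which is (ii). Next, $R_\ep P\phi=\phi+\imath\ep R_\ep\phi$ is bounded in $L^2$, so $\langle T_IP\phi,P\phi\rangle=0$ by \eqref{eq:T}. The Cauchy--Schwarz inequality gives $T_IP=0$, and symmetry gives $PT_I=0$. This proves (i). Property (iv) holds because $R_-$ maps smooth sections to distributions regular at $\Lambda_+$, while $\Id-B$ is microlocally trivial near $\Sigma_I$.

For (v), suppose $\WF'(A)\cap\Gamma=\emptyset$. By \eqref{eq:prop}, $A^*R_\mp$ is continuous on $\CI(X)$, so $R_\pm A$ extends continuously to $\dist(X)$. Hence, if $\WF(\phi)\cap\Gamma=\emptyset$, then $R_\pm\cJ_h\phi$ and $E_I\cJ_h\phi$ converge as distributions, and their limits define the extensions. Applying \eqref{eq:prop} to $R_+\cJ_h\phi$, with $M$ large and $\WF'(A')\cap\WF(\phi)=\emptyset$, proves (v) for $E_\emptyset=R_+$. The same argument applies to $E_J=R_-$. The general case follows term by term from \eqref{eq:E}, since $\WF([P,B]R_+\phi)\subset\WF(\phi)\setminus\Sigma$.
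\end{proof}

The operators $T_j$ are non-trivial wherever there is no trapping.

\begin{lemma}\label{lem:rank}
In Proposition~\ref{prop:core}, if $A\in\Psi^0(X)$ is elliptic at some $\alpha\in\Sigma_j\setminus\Gamma$, then $AT_j\CI(X)$ is infinite dimensional.
\end{lemma}

\begin{proof}
Let $\gamma$ be the bicharacteristic through $\alpha$. Near $\alpha$, $P$ is microlocally equivalent to $D_{x_1}$; see \cite[Section~6.1]{DH}, and \cite{IS} for bundles. So there is $v$ with $\WF(v)$ a short segment of $\gamma$ and $\alpha\in\WF(v)\setminus\WF(Pv)$. Write $Pv=\phi'+\phi''$, where $\WF(\phi')$ precedes $\alpha$ on $\gamma$ and $\WF(\phi'')$ follows it. By approximation, $v=R_+\phi'+R_+\phi''$. By (v), $R_+\phi''$ and $E_{\{j\}}\phi'$ are regular at $\alpha$. Hence $R_+\phi'$, and therefore $AT_j\phi'$, is singular at $\alpha$.

If $AT_j\CI(X)$ were finite dimensional, it would contain $AT_j\phi'=\lim AT_j\cJ_h\phi'$. This is impossible, since its elements have wave front set in $\Gamma$.
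\end{proof}

\section{Positivity in the non-trapping setting}

In this section $P$ is non-trapping. We use an abstract form of Melrose's boundary pairing \cite{M}. For a union $Y$ of some of the $\Lambda_{j,\pm}$, let
$$
\cD(Y)=\{u:\ Pu\in\CI(X),\ \WF(u)\subset Y\},\qquad\cB(Y)=\cD(Y)/\CI(X).
$$
Microlocal cutoffs show that $\cB(\Lambda)$ is the direct sum of the $\cB(\Lambda_{j,\pm})$. We write $u_Y$ for the component of $u\in\cD(\Lambda)$ in $\cB(Y)$, abbreviated to $u_{K,\pm}$ if $Y=\Lambda_{K,\pm}$. The Hermitian form
$$
\omega(u,v)=\imath\big(\langle Pu,v\rangle-\langle u,Pv\rangle\big)
$$
vanishes if $\WF(u)\cap\WF(v)=\emptyset$. So it descends to $\cB(\Lambda)$, and the summands are orthogonal for it. It also vanishes if $u,v\in\Sol(\Lambda)$.

The sign in the next lemma is the essence of \cite[Theorem~1]{V}. Strictness goes back to Isozaki \cite{I}; see also \cite{VW,MV}. Our proof follows Dyatlov and Zworski \cite{DZzeta}.

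\begin{lemma}\label{lem:definite}
The form $\pm\omega$ is positive definite on $\cB(\Lambda_\pm)$. In particular, $\Sol(\Lambda_\pm)=\cF$.
\end{lemma}

\begin{proof}
Replacing $P$ by $-P$ if necessary, it suffices to show that $u\in\cD(\Lambda_+)$ is smooth if $\omega(u,u)\leq0$. The symbols $h^{-t}\chi(h/\rho)$ for $t\leq0$, and $h^{-t}(1-\chi(h/\rho))$ for $t\geq0$, are bounded in $S^t$. Also $H_p\chi(h/\rho)=-\beta\psi(h/\rho)^2$. Using \eqref{eq:beta}, take a cutoff $\kappa$ equal to $1$ near $\Lambda_+$ and supported in $\{\beta>0\}$, and let $C_h=\Op(\kappa\beta^{1/2}\psi(h/\rho))$. Then
$$
\imath[P,\cJ_h]=-C_h^*C_h+F_h+G_h.
$$
Here, for every real $t$, $h^{-t}F_h$ is bounded in $\Psi^{t-1}(X)$, and $h^{-t}G_h$ is bounded in $\Psi^t(X)$ with uniform wave front set disjoint from $\Lambda_+$.

Since $Pu$ is smooth, $\langle\imath[P,\cJ_h]u,u\rangle=-\omega(u,u)+O(h^\infty)$. If $u\in H^r$, taking $t=2r+1$ gives
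$$
\|C_hu\|^2\leq\omega(u,u)+Ch^{2r+1}\leq Ch^{2r+1}.
$$
Thus $\sum_{h=2^{-l}}h^{-2r-1/2}\|C_hu\|^2<\infty$. By the Littlewood--Paley characterization of Sobolev spaces, $u\in H^{r+1/4}$ microlocally at $\Lambda_+$, and hence globally. Iteration shows that $u$ is smooth.
\end{proof}

We also need the Fredholm estimate uniformly under absorption. We prove it by the escape function method of Faure and Sj\"ostrand \cite{FS}; for related limiting absorption principles see \cite{DZforced}.

\begin{lemma}\label{lem:uniform}
Let $Z=Z^*\in\Psi^1(X)$ have a scalar homogeneous principal symbol $z$, positive on $\Sigma_{I^c}$ and negative on $\Sigma_I$. If $I=\emptyset$, we also allow $Z=\Id$, with $z=0$. There is an order $s$ for $P_I$ such that for all $M$, $0\leq\ep\leq1$ and $u\in\CI(X)$,
\begin{equation}\label{eq:uniform}
\|u\|_{H^{\pm s}}\leq C\big(\|(P\mp\imath\ep Z)u\|_{H^{\pm s}}+\|u\|_{H^{-M}}\big),
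\end{equation}
with $C$ independent of $\ep$.
\end{lemma}

\begin{proof}
Since $H_p\neq0$ over $\Sigma$, the set $\Sigma$ is a smooth hypersurface. Let $\varphi_t$ be the flow on it. Take a smooth $f:\Sigma\to[0,1]$, equal to $0$ near $\Lambda_-$ and to $1$ near $\Lambda_+$. On $\Sigma\setminus\Lambda$ the function
$$
\vartheta=\int_{-\infty}^0f\circ\varphi_t\,dt-\int_0^\infty(1-f)\circ\varphi_t\,dt
$$
is smooth, has $H_p\vartheta=1$, and tends to $\pm\infty$ at $\Lambda_\pm$. Choose $T$ so that $\pm\beta>0$ where $\pm\vartheta\geq T$. Let $s_0=\theta(\vartheta)$, where $\theta(t)=\mp1$ for $\pm t\geq T$ and $\theta'<0$ on $(-T,T)$. Extend $s_0$ by a retraction of a neighborhood onto $\Sigma$. Near $\Sigma$ we have $H_ps_0\leq0$, and $s_0\beta<0$ wherever $H_ps_0=0$.

Take $s=s_0$ near $\Sigma_{I^c}$ and $s=-s_0$ near $\Sigma_I$, and put $g=s\log(1/\rho)$. By compactness, for small $\rho$,
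$$
H_pg=(H_ps)\log(1/\rho)+s\beta
$$
is at most $-c<0$ near $\Sigma_{I^c}$ and at least $c$ near $\Sigma_I$.

It suffices to prove \eqref{eq:uniform} with the upper sign, as the lower one corresponds to $I^c$. Let $A_s:H^s\to L^2$ be an invertible operator with principal symbol $e^g$. By the variable order calculus,
$$
P_\ep=A_s(P-\imath\ep Z)A_s^{-1}=P+\ep\Op(H_zg)+\imath\big(\Op(H_pg)-\ep Z\big)
$$
modulo a bounded family of order $-1/2$. Choose the $B_j$ with wave front sets close to $\Sigma_j$. There $H_pg$ and $-\ep Z$ have the same sign, so the sharp G\aa rding inequality gives
$$
c\|B_jv\|^2\leq|\im\langle P_\ep B_jv,B_jv\rangle|+C\|v\|^2_{H^{-1/4}}.
$$
The operators $[P_\ep,B_j]$ and $\Id-\sum B_j$ are uniformly of order $0$, with wave front sets disjoint from $\Sigma$. On these sets $P_\ep$ is uniformly elliptic. Thus $\|v\|\leq C(\|P_\ep v\|+\|v\|_{H^{-1/4}})$. Interpolating the last norm and setting $v=A_su$ proves the lemma.
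\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $P+\Pi$ has no smooth kernel, and $(E_I)$ satisfies (i)--(iv) for $P$ exactly when $(E_I+\Pi)$ does so for $P+\Pi$. So we may first assume $\cF=0$, and then normalize to $m=1$. By Lemma~\ref{lem:definite}, $P_\emptyset$ and $P_J$ are invertible.

By density, \eqref{eq:uniform} with the upper sign and $Z=\Id$ holds on $\cX_\emptyset$. For small $\ep$ its last term can be dropped. Otherwise there would be $\ep_l\to0$ and $u_l$ with $\|u_l\|_{H^s}=1$ and $(P-\imath\ep_l)u_l\to0$ in $H^s$, and a subsequence would converge in $H^{-M}$ to a non-zero element of the kernel of $P_\emptyset$. For smooth $\phi$, \eqref{eq:prop} gives $\WF(R_\ep\phi)\subset\Lambda_+$. Since $s<0$ there, $R_\ep\phi\in\cX_\emptyset$. Hence $\|R_\ep\phi\|_{H^s}\leq C\|\phi\|_{H^s}$, and the only limit point of $R_\ep\phi$ is $P_\emptyset^{-1}\phi$. Proposition~\ref{prop:core} now gives (i)--(v) and \eqref{eq:E}.

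Let $u=R_+\phi$ and $K\subset J$. From \eqref{eq:E},
\begin{equation}\label{eq:data}
w=-\imath T_K\phi=E_K\phi-u\in\Sol(\Lambda_-\cup\Lambda_{K,+}),\qquad w_{K,+}=-u_{K,+}.
\end{equation}
Therefore
$$
\langle T_K\phi,\phi\rangle=\imath\langle w,Pu\rangle=-\omega(w,u)=\omega(u_{K,+},u_{K,+}).
$$
With $K=I\setminus I'$, Lemma~\ref{lem:definite} gives the case of equality in (iii).

For uniqueness, note that if $Pw=0$ and $w$ is regular at $\Lambda_+$, then $\WF(w)\subset\Lambda_-$ by propagation of singularities, so $w=0$. Hence any family satisfying (i)--(iv) has $E_J=R_-$, and then $E_\emptyset=R_+$ by (ii). The symmetry of $\imath(E_I-E_\emptyset)$, together with (ii), gives $E_I+E_{I^c}=R_++R_-$. If $(E_I')$ is a second such family, it follows that
$$
w=(E_I-E_I')\phi=-(E_{I^c}-E_{I^c}')\phi.
$$
By (iv), this solution of $Pw=0$ is regular at both $\Lambda_{I,+}$ and $\Lambda_{I^c,+}$, so it vanishes.
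\end{proof}

\section{Positivity in the presence of trapping}\label{sec:trapping}

We verify the hypothesis of Proposition~\ref{prop:core} for almost every $\lambda$, using the classical Kolmogorov--Smirnov bound for holomorphic functions with positive imaginary part.

\begin{proof}[Proof of Theorem~\ref{thm:trapping}]
Here $P$ has its original order $m\geq1$, so $Q$ is bounded on $L^2$. The normalized form of $P-\lambda$ is $QPQ-\lambda Q^2$. For $\ep>0$,
$$
G_\ep(\zeta)=Q(QPQ-\zeta Q^2-\imath\ep)^{-1}Q
$$
is a bounded holomorphic function near $\im\zeta\geq0$, with values in $\cL(L^2)$. For $e\neq0$ put $f(\zeta)=\langle G_\ep(\zeta)e,e\rangle$. If $G_\ep(\zeta)e=Qu$, then
$$
\im f(\zeta)=\im\zeta\,\|Qu\|^2+\ep\|u\|^2>0,\qquad\im\zeta\geq0.
$$
At $\zeta=\imath$ this gives $\|Qu\|\leq\|e\|$, so $|f(\imath)|\leq\|e\|^2$. The bounded harmonic function $\re(-\imath f)^{1/2}$ is at least $|f|^{1/2}/\sqrt2$. By Poisson's formula,
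$$
\int_\RR|f(\lambda)|^{1/2}\,d\mu(\lambda)\leq\sqrt2\,\|e\|,\qquad d\mu=\frac{d\lambda}{\pi(1+\lambda^2)}.
$$

Let $e_1,e_2,\ldots$ be an orthonormal eigenbasis of a Laplacian on the bundle, ordered by eigenvalue. By polarization, the functions
$$
M_\ep(\lambda)=\sum_{a,b\geq1}(ab)^{-2}|\langle G_\ep(\lambda)e_a,e_b\rangle|^{1/2}
$$
are bounded in $L^1(\mu)$, uniformly in $\ep$. By Fatou's lemma, $\liminf_{l\to\infty}M_{1/l}(\lambda)<\infty$ for almost every $\lambda$. For such $\lambda$ there is a sequence $\ep\to0$ along which
$$
|\langle G_\ep(\lambda)e_a,e_b\rangle|\leq C(ab)^4\quad\text{for all}\ a,b.
$$
By Weyl's law, $G_\ep(\lambda)$ is bounded in $\cL(H^N,H^{-N})$ along this sequence, for large $N$. So is $Q^{-1}G_\ep(\lambda)Q^{-1}$, after increasing $N$. Proposition~\ref{prop:core}, applied to $Q(P-\lambda)Q$, completes the proof.
\end{proof}

We now justify Remark~\ref{rem:ae}. If $m=1$, take $Q=\Id$. The countably many functions $\langle(P-\zeta)^{-1}e_a,e_b\rangle$ have boundary values almost everywhere, by Fatou's theorem and polarization. So for almost every $\lambda$ the operator $R_+$, and with it every $E_I$, is independent of the sequence.

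To see that exceptional values occur, let $P=D_x+\alpha D_y$ on $(\RR/2\pi\ZZ)^2$, with $\alpha$ irrational. For a residual set of $\lambda$ there are $\xi_l\in\ZZ^2$, with $|\xi_l|$ strictly increasing, such that $|\xi_l\cdot(1,\alpha)-\lambda|<|\xi_l|^{-2l}$. The smooth function $\sum_l|\xi_l|^{-l}e^{\imath\xi_l\cdot(x,y)}$ is then not in $(P-\lambda)\dist(X)$, so $P-\lambda$ has no inverse at all.

\section{Positivity for the Fredholm inverses}

From now on $P$ is non-trapping. In this section we also assume $\cF=0$, which is automatic if some $P_I$ is invertible.

If $P_I$ is invertible and $Y$ is a union of sets $\Lambda_{j,\pm}$ disjoint from $\Lambda^I$, then
\begin{equation}\label{eq:poisson}
\Sol(Y\cup\Lambda^I)\ni w\mapsto w_Y\in\cB(Y)\quad\text{is bijective}.
\end{equation}
Indeed, the inverse sends the class of $u\in\cD(Y)$ to $u-P_I^{-1}Pu$. We also note that
\begin{equation}\label{eq:orth}
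\omega(w_{K,+},w'_{K,+})=\omega(w,w')=0,\qquad w\in\Sol(\Lambda_K),\ w'\in\Sol(\Lambda_{K^c,-}\cup\Lambda_+).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
For $\phi\in\CI(X)$ put $u=P_I^{-1}\phi$, $u'=P_{I'}^{-1}\phi$ and $w=u-u'$. Then
\begin{equation}\label{eq:form}
\langle D\phi,\phi\rangle=\imath\langle w,Pu\rangle=-\omega(w,u).
\end{equation}

Suppose first that there is $j\in I'\setminus I$. Take any $u\in\cD(\Lambda_{j,+})$, and let $\phi=Pu$. Then $u=P_I^{-1}\phi$, and $\WF(u')$ is disjoint from $\Lambda_{j,+}$. So \eqref{eq:form} equals $-\omega(u,u)$, which is negative definite on $\cB(\Lambda_{j,+})$. By \eqref{eq:data} and \eqref{eq:poisson}, the range of $T_j$ embeds in this space. Lemma~\ref{lem:rank} thus gives $\nu=\infty$.

Now let $I'\subset I$, and put
$$
K=I\setminus I',\qquad Y=\Lambda_{I',-}\cup\Lambda_{I^c,+},\qquad\cN=\Sol(Y\cup\Lambda_K).
$$
Thus $\Lambda^I=Y\cup\Lambda_{K,-}$ and $\Lambda^{I'}=Y\cup\Lambda_{K,+}$. The map $\phi\mapsto(w,y)$, where $y=u_Y$, is onto $\cN\oplus\cB(Y)$. Indeed, given $(w,y)$, choose $u$ with class $w_{K,-}+y$ and let $\phi=Pu$; then $u\in\cD(\Lambda^I)$ and $u-w\in\cD(\Lambda^{I'})$. In these variables,
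\begin{equation}\label{eq:variables}
\langle D\phi,\phi\rangle=-\omega(w_{K,-},w_{K,-})-\omega(w_Y,y),
\end{equation}
and the first term on the right is non-negative.

Let $d$ be the rank of $w\mapsto w_Y$ on $\cN$. The form \eqref{eq:variables} is non-negative on the subspace $w_Y=0$, of codimension $d$, so $\nu\leq d$. Conversely, let $w$ range over a finite dimensional subspace on which $w\mapsto w_Y$ is injective, and set $y=t(w_{I^c,+}-w_{I',-})$. By Lemma~\ref{lem:definite}, $\omega(w_Y,y)$ is then $t$ times a positive definite form in $w$. So \eqref{eq:variables} is negative definite for large $t$, and $\nu=d$.

The number $d$ is the codimension of $\Sol(\Lambda_K)$ in $\cN$. By \eqref{eq:poisson} for $P_{I'}$ and for $P_\emptyset$, the map $w\mapsto w_{K,-}$ identifies both $\cN$ and $\Sol(\Lambda_{K,-}\cup\Lambda_+)$ with $\cB(\Lambda_{K,-})$. The two identifications agree on $\Sol(\Lambda_K)$. Hence $d=r_K$.

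Suppose $r_K=0$. Then $\cN=\Sol(\Lambda_K)$, and by \eqref{eq:poisson} for $P_I$ this space maps onto $\cB(\Lambda_{K,+})$. Applying \eqref{eq:orth} with $w'=u'-R_+\phi$ gives $w'_{K,+}=0$. Therefore $u-u'$ lies in $\Sol(\Lambda_K)$, and its component at $\Lambda_{K,+}$ is $-(R_+\phi)_{K,+}$. By \eqref{eq:data}, and \eqref{eq:poisson} for $P_J$, it equals $-\imath T_K\phi$. Thus $D=T_K=\imath(E_I-E_{I'})$.

Finally, for arbitrary $I,I'$, suppose $\re\langle D\phi,\phi\rangle<0$. Replace $\phi$ by $\phi_h=P(\Id-\cJ_h)u$. This changes $u$ and $u'$ by the same smooth term, so it does not change \eqref{eq:form}. But $\phi_h\to0$ in some Sobolev space, so $\langle S\phi_h,\phi_h\rangle\to0$ for every smoothing operator $S$. Thus $\re\langle(D+S)\phi_h,\phi_h\rangle<0$ for small $h$.
\end{proof}

\begin{rem}
If $I'\subset I$ and $r_{I\setminus I'}>0$, then varying $y$ in \eqref{eq:variables} shows that $\langle D\phi,\phi\rangle$ takes every complex value. So for nested sets $D$ is symmetric if and only if it is positive.
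\end{rem}

For perturbation arguments we express $r_K$ through the flux across the elliptic set. Fix $B=B_K=B^*$, and consider the Hermitian form
$$
\tau(w,w')=\langle\imath[P,B]w,w'\rangle=\imath\langle PBw,w'\rangle,\qquad w,w'\in\Sol(\Lambda).
$$
The operator $W=R_--R_+$ maps $\CI(X)$ onto $\Sol(\Lambda)$, since $w=WPu$ whenever $u\in\cD(\Lambda_-)$ represents $w_{J,-}$.

\begin{lemma}\label{lem:flux}
The rank of $\tau$ is $r_K+r_{K^c}$. If $r_K<\infty$, then $r_{K^c}<\infty$, and $A\Sol(\Lambda_K)\neq0$ for every $A\in\Psi^0(X)$ which is elliptic at some point of $\Sigma_K\setminus\Lambda$.
\end{lemma}

\begin{proof}
If $w$ lies in $\Sol(\Lambda_K)$ or $\Sol(\Lambda_{K^c})$, then $PBw\in P\CI(X)$, so $\tau(w,\cdot)=0$. Conversely, $\tau(w,\cdot)=0$ implies $WPBw=0$. Then $v=R_+PBw=R_-PBw$ is smooth, so $Bw-v\in\Sol(\Lambda_K)$ and $w-Bw+v\in\Sol(\Lambda_{K^c})$. Thus the null space of $\tau$ is $\Sol(\Lambda_K)\oplus\Sol(\Lambda_{K^c})$. By \eqref{eq:poisson} for $P_\emptyset$, its codimension is $r_K+r_{K^c}$.

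Suppose $r_K<\infty$. As $P_K$ is Fredholm, for $u$ in a subspace of finite codimension of $\cD(\Lambda_{K,+})$ there is $u'\in\cD(\Lambda^K)$ with $Pu'=Pu$. Then $u-u'\in\Sol(\Lambda_{K,-}\cup\Lambda_+)$ has the same component at $\Lambda_{K,+}$ as $u$. Since $r_K<\infty$, the image of $\Sol(\Lambda_K)$ in $\cB(\Lambda_{K,+})$ also has finite codimension. Now \eqref{eq:orth} and Lemma~\ref{lem:definite} give $r_{K^c}<\infty$.

Moreover, by \eqref{eq:poisson} for $P_J$, the space $\Sol(\Lambda_K)$ has finite codimension in $\Sol(\Lambda_-\cup\Lambda_{K,+})$. The latter contains the range of $T_j$ for $j\in K$, so Lemma~\ref{lem:rank} gives the last claim.
\end{proof}

\section{The index and generic perturbations}

Non-zero indices of Lorentzian problems were found by B\"ar and Strohmaier \cite{BS}, and Amar \cite{A2} computed indices of Lorentzian Dirac operators by deforming them to elliptic ones. We use the deformation in Lemma~\ref{lem:uniform}.

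\begin{proof}[Proof of Theorem~\ref{thm:generic}(a)]
Choose smooth $\psi_1,\ldots,\psi_a$ dual to a basis of $\Sol(\Lambda^I)$, and smooth $\phi_1,\ldots,\phi_b$ dual to a basis of $\Sol(\Lambda^{I^c})$. Thus $\ind P_I=a-b$. For $\ep>0$ the operator $P-\imath\ep Z$ is elliptic, and the map $H^1\oplus\Cx^b\to L^2\oplus\Cx^a$ given by
\begin{equation}\label{eq:grushin}
(u,c)\mapsto\Big((P-\imath\ep Z)u+\sum_l c_l\phi_l,\ (\langle u,\psi_l\rangle)_l\Big)
\end{equation}
has index $\ind(P-\imath Z)+b-a$.

Suppose it had a kernel for a sequence $\ep\to0$. Elements of the kernel are smooth; normalize them by $\|u\|_{H^{-M}}+|c|=1$, with $M$ large. By \eqref{eq:uniform}, a subsequence converges to a non-zero $(u,c)$ with $u\in H^s$, $Pu=-\sum c_l\phi_l$ and all $\langle u,\psi_l\rangle=0$. Pairing with $\Sol(\Lambda^{I^c})$ gives $c=0$, and then $u=0$, a contradiction. The adjoint of \eqref{eq:grushin} is treated in the same way, with the lower sign in \eqref{eq:uniform}. So \eqref{eq:grushin} is bijective for small $\ep$, and $\ind P_I=\ind(P-\imath Z)$.

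The homotopy class of $p-\imath z:S^*X\to\Cx\setminus\{0\}$ is a homomorphism $\pi_1(S^*X)\to\ZZ$. If this vanishes on the fundamental group of the fiber, then the symbol is homotopic to a function on $X$, and the index is zero. That is the case for $n\geq3$. It is also the case for every surface other than the torus, since the fiber is then torsion in $H_1(S^*X)$. On the torus, the symbol is homotopic to a function on $X$ times the $d$th power of the Cauchy--Riemann symbol, for some $d\in\ZZ$. By the Riemann--Roch theorem, the index is $d$ times the degree of the bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(b),(c)]
We return to the original order $m$. Let $\cV$ be the real Fr\'echet space of perturbations in question. Its elements are compact as maps $\cX_I\to\cY_I$, so they change neither these spaces nor the index.

Every non-empty open subset of $\cV$ contains a point at which $\dim\ker(P+V)_I$ is minimal over that subset, and hence locally constant. Absorb this point into $P$. Bordering $P+tV$ as in \eqref{eq:grushin} identifies its kernel, for small $t$, with that of a matrix $t(\langle Vu_l,v_{l'}\rangle)+O(t^2)$, where $u_l$ and $v_{l'}$ are bases of $\Sol(\Lambda^I)$ and $\Sol(\Lambda^{I^c})$. The constancy of the dimension forces $\langle Vu_l,v_{l'}\rangle=0$ for all $V\in\cV$. In case (b), one of the two spaces is therefore trivial, and both are if the index is zero. In case (c), with $I=\emptyset$, both spaces equal $\cF$, and $V=\Id$ gives $\cF=0$. So the asserted invertibility holds on an open dense set $\cV_0\subset\cV$.

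Fix $K\neq\emptyset,J$. For $V\in\cV_0$ let $W_V$ be the operator $W$ associated with $P+V$, and set
$$
\tau_V(\phi,\phi')=\langle\imath[P+V,B]W_V\phi,W_V\phi'\rangle,\qquad\phi,\phi'\in\CI(X).
$$
The commutator has wave front set in a fixed compact set disjoint from $\Sigma$, and we may take the orders of $\cX_\emptyset$ and $\cX_J$ large there. Hence $\tau_V(\phi,\phi')$ is continuous in $V$ and analytic along lines. In particular, the set where $\tau_V$ has rank greater than $r$ is open. By Lemma~\ref{lem:flux} and Baire's theorem, it suffices to show that this set is dense for each $r$.

If not, the rank has a finite local maximum $r'$ at some point of $\cV_0$, which we again absorb into $P$. Let $w=W\phi\in\Sol(\Lambda_K)$ and $w'=W\phi'\in\Sol(\Lambda_{K^c})$, so that $\phi,\phi'$ lie in the null space of $\tau_0$. Border a non-singular $r'\times r'$ Gram matrix of $\tau_0$ using $\phi$ and $\phi'$. The corresponding determinant for $\tau_{tV}$ vanishes for small $t$, so $\frac{d}{dt}\tau_{tV}(\phi,\phi')=0$ at $t=0$. With dots denoting derivatives at $t=0$, this says
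$$
\langle[V,B]w,w'\rangle+\langle[P,B]\dot w,w'\rangle+\langle[P,B]w,\dot w'\rangle=0.
$$
Here $P\dot w=-Vw$ and $P\dot w'=-Vw'$. As $Bw'$ and $(\Id-B)w$ are smooth,
\begin{align*}
\langle[P,B]\dot w,w'\rangle&=-\langle\dot w,PBw'\rangle=\langle Vw,Bw'\rangle,\\
\langle[P,B]w,\dot w'\rangle&=-\langle P(\Id-B)w,\dot w'\rangle=\langle(\Id-B)w,Vw'\rangle.
\end{align*}
Adding the three terms gives
\begin{equation}\label{eq:vanish}
\langle Vw,w'\rangle=0,\qquad V\in\cV,\ w\in\Sol(\Lambda_K),\ w'\in\Sol(\Lambda_{K^c}).
\end{equation}
The pairing is defined because the wave front sets are disjoint. The identity extends to the complex span of $\cV$.

In case (b) this span consists of all smoothing operators. So one of the two solution spaces is trivial, contrary to Lemma~\ref{lem:flux}. In case (c) the span consists of all bundle endomorphisms, and the solutions are smooth in $U$. Lemma~\ref{lem:flux}, with $A\in\CI_c(U)$, gives a $w$ which vanishes nowhere on some non-empty open $U'\subset U$. Applied to $K^c$, with $A\in\CI_c(U')$, it gives a $w'$ which is not identically zero on $U'$. An endomorphism supported in $U'$ then violates \eqref{eq:vanish}.
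\end{proof}

\section{De Sitter problems and other examples}

We close with three examples. The first is the Mellin transformed Minkowski wave operator $P_\sigma$ on $\mathbb{S}^n$, $n\geq3$, of \cite{V,VW}, which extends the Klein--Gordon operator of de Sitter space across its conformal boundary. For real $\sigma$ it is formally self-adjoint and non-trapping, with $m=k=2$. The two intermediate problems are the retarded and advanced ones. The de Sitter region serves as $U$ in Theorem~\ref{thm:generic}(c). So, after adding a generic real potential, $\imath$ times the difference of the retarded inverse (when it exists) and the Feynman inverse has infinitely many negative directions.

The second is multiplication by a real function with non-degenerate zeros. The $\Sigma_j$ lie over the components of the zero set, so $B_K$ can be taken to be a function, which commutes with $P$. Lemma~\ref{lem:flux} gives $r_K=0$ for all $K$. Thus the exceptional case in Theorem~\ref{thm:morse} occurs for every $k$.

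Finally, let $\nabla$ be a unitary connection on a line bundle $L$ over $(\RR/2\pi\ZZ)^2$, and let
$$
P=-\imath\big(\sin x\,\nabla_x+\tfrac12\cos x+\nabla_y\big),\qquad p=\xi\sin x+\eta.
$$
The characteristic set has two components, $\pm\xi>0$. With $\rho=|\xi|^{-1}$ near them we have $\beta=-\cos x$. Each component has a source at $x=0$ and a sink at $x=\pi$, and $P$ is non-trapping. Taking $z=\pm\xi$ in Theorem~\ref{thm:generic}(a) shows that the two intermediate problems have indices $\deg L$ and $-\deg L$. If $\deg L\neq0$, no self-adjoint perturbation of lower order makes either of them invertible. Theorem~\ref{thm:main} nevertheless provides all four propagators $E_I$.

\end{document}
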